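\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\qed}{\null\hfill\rule{2mm}{2mm}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\T}{{\rm T}}

\begin{document}

\title{{\Large{\bf Anti-Hadamard Toeplitz matrices}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the inverse of an $n\times n$ Toeplitz matrix of zeros and ones
can have an entry as large as $n^{(1/2+o(1))n}$. The constant $1/2$ is best
possible. This determines the exponent in the Toeplitz case of a problem of
Graham and Sloane.
\end{abstract}

\section{Introduction}

For an invertible real matrix $A$, let $\chi(A)$ denote the largest absolute
value of an entry of $A^{-1}$. As in Graham and Sloane \cite{GS}, we put
$$
\chi(n):=\max_A \chi(A),
$$
where $A$ runs over the invertible matrices of order $n$ with entries $0$ and
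$1$. A matrix is a Toeplitz matrix if it has the form $(t_{i-j})$, and a Hankel
matrix if it has the form $(t_{i+j})$. We write $\chi_\T(n)$ for the same
maximum taken over Toeplitz matrices only, and $\chi^*_\T(n)$ for the maximum
over the invertible Toeplitz matrices with entries $0$, $1$ and $-1$. Reversing
the order of the columns turns Toeplitz matrices into Hankel matrices, so
either class may be used in these two definitions. Hadamard's inequality,
applied to the cofactors, gives the well-known bounds
\begin{equation}\label{upper}
\chi_\T(n)\le\chi(n)\le 2\,(n/4)^{n/2}
\quad\mbox{and}\quad
\chi^*_\T(n)\le n^{n/2}.
\end{equation}

In 1984, Graham and Sloane \cite{GS} asked how badly conditioned an invertible
matrix of zeros and ones can be, and they called the extremal matrices
anti-Hadamard. They considered arbitrary matrices and also some restricted
classes, among them the Toeplitz matrices. Their examples show that
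$$
\chi(n)\gg 2.274^n
\quad\mbox{and}\quad
\chi_\T(n)\gg 1.75^n/n.
$$
Their Toeplitz matrices have become standard test matrices in numerical linear
algebra \cite{Hi}, and they have also been used in the study of matrix games
\cite{HIPT}. The unrestricted problem was solved by Alon and V\~u \cite{AV},
who extended a construction of H\aa stad \cite{Ha} to prove that
$$
\chi(n)=n^{(1/2+o(1))n}.
$$
That construction does not produce Toeplitz matrices, and we know of no
superexponential lower bound for $\chi_\T(n)$ or $\chi^*_\T(n)$ in the
literature.

Our main result is that the exponent of Alon and V\~u is already attained by
Toeplitz matrices.

\begin{theorem}\label{tm1}
There is an absolute constant $c>0$ such that, for every integer $n\ge2$,
$$
\chi_\T(n)\ge\left(\frac{c\,n}{(\log n)^4}\right)^{n/2}.
$$
Consequently, $\chi_\T(n)=n^{(1/2+o(1))n}$.
\end{theorem}

If the entry $-1$ is allowed, then the logarithm can be removed and the
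examples can be written down in one line. Below, $\leg{\cdot}{p}$ is the
Legendre symbol.

\begin{theorem}\label{tm2}
Let $p\equiv1\pmod 4$ be a prime, and set
$$
t_{2j}=\leg{j}{p}^2,\qquad t_{2j+1}=\leg{j}{p}\qquad(j\in\mathbb Z).
$$
Then the matrix $T_p=(t_{i-j})_{1\le i,j\le 2p-1}$ satisfies
$$
\det T_p=p-1\quad\mbox{and}\quad\chi(T_p)\ge p^{p-2}/4.
$$
Moreover, as $n$ tends to infinity through all integers,
$$
\chi^*_\T(n)\ge (n/2)^{n/2}\,e^{-o(n)}.
$$
\end{theorem}

There are only $2^{2n-1}$ Toeplitz matrices of order $n$ with entries $0$ and
$1$, so a counting heuristic would suggest that $\chi_\T(n)$ grows only
exponentially. The growth is indeed at most exponential for triangular
matrices and for matrices with a bounded number of nonzero diagonals.

The source of the larger growth is arithmetic. From quadratic Gauss sums, which
also underlie Paley's Hadamard matrices \cite{Pa}, we build a family of
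circulant matrices whose inverse has an entry extremely close, but not equal,
to a rational number $u/v$ of comparatively small height. We interleave about
$\log n$ copies of such a circulant and extend the result periodically. We then
write the digits of $u,uv,uv^2,\ldots$, in a suitable numeration system, on the
diagonals near one corner. This couples the copies so that their approximation
errors are multiplied together. The last section draws the consequences for
singular values and condition numbers.

In what follows, $\log$ is the natural logarithm, $\Omega_N$ is the group of
$N$th roots of unity, and all implied constants are absolute.

\section{Entries $0$ and $1$: Proof of Theorem \ref{tm1}}

We shall construct a Hankel matrix which is periodic except in its upper left
corner. We first reduce the inversion of such a matrix to that of a much
smaller one. Next we choose the periodic part and the corner, and at the end we
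fix the parameters.

\medskip
\noindent{\it Reduction to a small matrix.}
Let $r,s,N$ be integers with $1\le r\le s\le N$, and put $n=N+s-r$. Let
$(b_k)_{k\in\mathbb Z}$ be a real sequence of period $N$ with $|b_k|\le1$, and
assume that $b(x)=\sum_{k=0}^{N-1}b_kx^k$ has no zero in $\Omega_N$. Put
\begin{equation}\label{beta}
\beta_k=\frac1N\sum_{\zeta\in\Omega_N}\frac{\zeta^k}{b(\zeta)}.
\end{equation}
Let $e(x)=\sum_{j=0}^{s-1}e_jx^j$ be an integer polynomial with $e_0=\pm1$,
write $1/e(x)=\sum_{j\ge0}f_jx^j$, and set $e_j=f_j=0$ for $j<0$. Consider the
Hankel matrices
\begin{equation}\label{HK}
\begin{aligned}
H&=\bigl(b_{i+j}+e_{s-1-i-j}\bigr)_{0\le i,j<n},\\
K&=\bigl(\beta_{2s-2r+i+j}+f_{s-2r+1+i+j}\bigr)_{0\le i,j<r}.
\end{aligned}
\end{equation}
We claim that {\it if $K$ is invertible, then so is $H$, and}
\begin{equation}\label{glue}
\chi(K)\le 1+n^2\chi(H).
\end{equation}
The argument rests on a classical identity for the inverse of a restricted
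quadratic form (compare \cite[Section 3]{BGL}), which we derive on the way.

Direct multiplication shows that the symmetric matrices
$$
B=(b_{i+j})_{0\le i,j<N}\quad\mbox{and}\quad E=(e_{s-1-i-j})_{0\le i,j<s}
$$
have the inverses $(\beta_{i+j})$ and $(f_{i+j-s+1})$. Let $U$ be the
$N\times n$ matrix whose $(i,j)$ entry is $1$ if $i\equiv j\pmod N$ and $0$
otherwise. Let $V$ be the $s\times n$ matrix of the projection on the first $s$
coordinates. Then
$$
H=W^{\top}DW,\quad\mbox{where}\quad
D=\begin{pmatrix}B&0\\0&E\end{pmatrix},\quad
W=\begin{pmatrix}U\\V\end{pmatrix}.
$$
For $\xi\in\mathbb R^n$ we have $(U\xi)_j=\xi_j+\xi_{j+N}$ if $0\le j<s-r$, and
$(U\xi)_j=\xi_j$ if $s-r\le j<N$. Hence $W$ is injective. Define the
$(N+s)\times r$ matrix $Z$ by
$$
Z^{\top}\begin{pmatrix}\eta\\ \eta'\end{pmatrix}
=(\eta_j-\eta'_j)_{s-r\le j<s}
\qquad(\eta\in\mathbb R^N,\ \eta'\in\mathbb R^s).
$$
It satisfies $Z^{\top}W=0$ and $Z^{\top}D^{-1}Z=K$. Therefore the matrix
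$X=(W\ \ D^{-1}Z)$, which is square of order $n+r=N+s$, satisfies
$$
X^{\top}DX=\begin{pmatrix}H&0\\0&K\end{pmatrix}.
$$
Suppose that $K$ is invertible. If $W\xi+D^{-1}Z\xi'=0$, then multiplication by
$Z^{\top}$ gives $K\xi'=0$, so $\xi'=0$ and then $\xi=0$. Thus $X$ is
invertible, and so is $H$. Inverting the last display, we find that
$$
D=DWH^{-1}W^{\top}D+ZK^{-1}Z^{\top}.
$$
The upper left $N\times N$ block of this identity shows that $K^{-1}$ is a
submatrix of $B-(BU)H^{-1}(BU)^{\top}$. The entries of $B$ and $BU$ are among
the $b_k$, and (\ref{glue}) follows.

\medskip
\noindent{\it The periodic part.}
Let $p\ge11$ be a prime and $\ell$ an integer with $5\le\ell<p$. Put
$h=2p\ell$ and $p^*=(-1)^{(p-1)/2}p$. Let $R$ and $R'$ be the sets of quadratic
residues and non-residues in $\{1,\ldots,p-1\}$. We define
$$
G(x)=\sum_{a\in R}x^{\ell a}+\sum_{a\in R'}\sum_{i=1}^{\ell-1}x^{\ell a+pi},
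\qquad P(x)=1+xG(x^2),
$$
where the exponents in $G(x)$ are reduced modulo $p\ell$. They are distinct by
the Chinese remainder theorem, so $P(x)$ has coefficients $0$ and $1$ and
degree less than $h$.

For $\omega\in\Omega_{p\ell}$, put $S=\sum_{a\in R}\omega^{\ell a}$ and
$S'=\sum_{a\in R'}\omega^{\ell a}$. Then $G(\omega)$ equals $S-S'$ if
$\omega^p\ne1$, and $S+(\ell-1)S'$ if $\omega^p=1$. If $\omega^\ell\ne1$, then
$S+S'=-1$ and, by the formula for the square of a Gauss sum
\cite[Section 6.3]{IR}, $(S-S')^2=p^*$. Hence
\begin{equation}\label{G}
G(\omega)=
\begin{cases}
\pm\sqrt{p^*}&\mbox{if }\omega^\ell\ne1,\ \omega^p\ne1,\\
0&\mbox{if }\omega^\ell=1,\ \omega^p\ne1,\\
\bigl(-\ell\pm(\ell-2)\sqrt{p^*}\bigr)/2&\mbox{if }\omega^\ell\ne1,\ \omega^p=1,\\
\ell(p-1)/2&\mbox{if }\omega=1.
\end{cases}
\end{equation}
In each case, either $G(\omega)=0$ or $|G(\omega)|\ge2$. So $|P(\zeta)|\ge1$
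for every $\zeta\in\Omega_h$, and the rational number
$$
\gamma=\frac1h\sum_{\zeta\in\Omega_h}\frac1{P(\zeta)}
$$
lies in $[-1,1]$. We claim that {\it there are integers $u,v$ with}
\begin{equation}\label{approx}
\gamma+3=\frac uv+\delta,\qquad
0<|\delta|\le2p^{-p\ell},\qquad
1\le v\le h^{6p},\qquad v<u<5v.
\end{equation}

Indeed, pairing $\zeta$ with $-\zeta$, we get
$$
\gamma=\frac1{p\ell}\sum_{\omega\in\Omega_{p\ell}}\frac1{1-\omega G(\omega)^2}.
$$
We compare this with the partial fraction expansion
\begin{equation}\label{pf}
\frac1k\sum_{\omega\in\Omega_k}\frac1{1-\omega x}=\frac1{1-x^k},
\end{equation}
taken at $k=p\ell$ and $x=p^*$. Put $\delta=1/(1-(p^*)^{p\ell})$. By (\ref{G}),
the two sums agree term by term outside $\Omega'=\Omega_p\cup\Omega_\ell$, so
that
$$
\gamma-\delta=\frac1{p\ell}\sum_{\omega\in\Omega'}
\left(\frac1{1-\omega G(\omega)^2}-\frac1{1-\omega p^*}\right).
$$
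The set $\Omega'$ is stable under Galois conjugation. Thus
$$
v=p\ell\,\Bigl|\prod_{\omega\in\Omega'}
\bigl(1-\omega G(\omega)^2\bigr)\bigl(1-\omega p^*\bigr)\Bigr|
$$
is a positive integer. The number $u=v(\gamma+3-\delta)$ is both rational and
an algebraic integer, so it is an integer, and $v<u<5v$ because
$|\gamma-\delta|<2$. Finally, $\Omega'$ has fewer than $2p$ elements, and each
contributes to the product a factor of modulus at most $h^3$, since
$|G(\omega)|\le h/4$. This gives $v\le h^{6p}$ and proves (\ref{approx}).

\medskip
\noindent{\it The corner.}
Let $m\ge4$ and $q\ge0$ be integers, put $L=2m+1$, and assume that
\begin{equation}\label{s}
L\mid s\quad\mbox{and}\quad s\ge2L(3q+4).
\end{equation}
Let $\varepsilon_0,\ldots,\varepsilon_{s-1}\in\{1,-1\}$. Assume that all the
indices $j$ with $\varepsilon_j=-1$ lie in a single residue class modulo $m$,
which contains none of $0,1,3$. We claim that {\it for any integers
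$F_1,\ldots,F_{2m}$ of absolute value at most $2^q$, the polynomial $e(x)$ can
be chosen so that}
\begin{equation}\label{digits}
e_0=1,\qquad e_j\in\{0,\varepsilon_j\}\quad(0\le j<s),\qquad
f_{s-k}=F_k\quad(1\le k\le2m).
\end{equation}

To see this, write
$$
\frac1{1-x-x^3}=\sum_{i\ge0}a_ix^i,\qquad
\frac1{(1-x-x^3)^2}=\sum_{i\ge0}c_ix^i=1+2x+3x^2+6x^3+\cdots.
$$
For $i\ge1$ we have $a_i=a_{i-1}+a_{i-3}$ and $c_i=c_{i-1}+c_{i-3}+a_i$, where
terms with a negative index are zero. So both sequences are positive and
non-decreasing, $a_{i+1}\le2a_i$, and $c_{3q}\ge2^q$. We also have
$c_{i+1}\le2c_i$. This is visible for $i\le2$, and for $i\ge3$ it follows by
induction from
$$
c_{i+1}=c_i+c_{i-2}+a_{i+1}\le2c_{i-1}+2c_{i-3}+2a_i=2c_i.
$$
Hence $c_{i+1}\le1+c_0+\cdots+c_i$ for every $i\ge0$. Put $J=3q+4$. By an
immediate induction (this is Brown's criterion \cite{Br}), the subset sums of
$c_0,\ldots,c_{J-1}$ form an interval of integers. Changing the signs of some
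of the $c_i$ only translates the set of subset sums. Thus, for any signs
$\tau_i$, the subset sums of $\tau_0c_0,\ldots,\tau_{J-1}c_{J-1}$ form an
interval as well. If both signs occur among $\tau_{J-4},\ldots,\tau_{J-1}$,
then this interval contains all the integers of absolute value at most
$c_{3q}$.

We now look for $e(x)$ in the form
$$
e(x)=1+x^L+x^{3L}+d(x),\qquad
d(x)=\sum_{k=1}^{2m}\sum_{i=0}^{J-1}e_{s-k-Li}\,x^{s-k-Li}.
$$
Since $L\equiv1\pmod m$, we have
$\varepsilon_0=\varepsilon_L=\varepsilon_{3L}=1$, so the first three terms are
admissible. By (\ref{s}), the exponents in $d(x)$ are distinct, are not
divisible by $L$, and exceed $s/2$. Therefore
$$
\frac1{e(x)}\equiv\frac1{1+x^L+x^{3L}}-\frac{d(x)}{(1+x^L+x^{3L})^2}
\pmod{x^s},
$$
and
$$
f_{s-k}=\sum_{i=0}^{J-1}(-1)^{i+1}c_i\,e_{s-k-Li}\qquad(1\le k\le2m).
$$
Different values of $k$ involve disjoint sets of coefficients. For fixed $k$,
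the possible values of $f_{s-k}$ are the subset sums considered above, with
$\tau_i=(-1)^{i+1}\varepsilon_{s-k-Li}$. For four consecutive values of $i$ the
indices $s-k-Li$ are distinct modulo $m$, so at most one of the corresponding
$\varepsilon_{s-k-Li}$ equals $-1$. Hence both signs occur among the last four
$\tau_i$, and (\ref{digits}) can be achieved.

\medskip
\noindent{\it The parameters.}
The identity matrix shows that $\chi_\T(n)\ge1$. After decreasing $c$, we may
therefore assume that $n$ is large.

Put $M=\lceil5\log n\rceil$. The least common multiple of $M+1,\ldots,2M$
equals that of $1,\ldots,2M$, so it is divisible by $\binom{2M}{M}$. As
$\binom{2M}{M}\ge2^M>(n-1)n(n+2)$, there is an integer $m$ with
\begin{equation}\label{m}
5\log n<m\le11\log n,\qquad m\nmid(n-1)n(n+2).
\end{equation}
Set $r=m-1$ and $L=2m+1$. By Bertrand's postulate, we can choose a prime $p$
with
$$
10^{-5}\frac n{(\log n)^4}\le p\le2\cdot10^{-5}\frac n{(\log n)^4}.
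$$
Next we choose an integer $\ell$ such that $s=n+r-2pm\ell$ satisfies
$$
\frac n{\log n}\le s\le\frac{2n}{\log n}\quad\mbox{and}\quad L\mid s.
$$
This is possible because $2pm$ is prime to $L$, while the inequalities confine
$\ell$ to an interval of length $n/(2pm\log n)\gg(\log n)^2$, which exceeds
$L$. Put
$$
h=2p\ell,\qquad N=mh,\qquad q=\lfloor9pm\log n\rfloor.
$$
Then $n=N+s-r$ and $r\le s\le N\le n$. Since $\ell$ is of order $(\log n)^3$,
we have $5\le\ell<p$. Condition (\ref{s}) holds too, since
$$
2L(3q+4)\le46\log n\cdot300\,p(\log n)^2<\frac n{\log n}.
$$

Let $P(x)$, $\gamma$, $u$, $v$ and $\delta$ be attached to $p$ and $\ell$ as
above. We define the sequence $(b_k)$, of period $N$, by
$$
b(x)\equiv x^{k_0}P(x^m)\pmod{x^N-1},\qquad k_0=2s-r-2.
$$
Its terms are $0$ or $1$, we have $b_k=0$ unless $k\equiv k_0\pmod m$, and
$b(x)$ has no zero in $\Omega_N$. Summing over the cosets of $\Omega_m$ in
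(\ref{beta}), we see that
\begin{equation}\label{betak}
\beta_{k_0}=\gamma,\qquad\beta_k=0\quad\mbox{for }k\not\equiv k_0\pmod m.
\end{equation}

Put $\varepsilon_j=1-2b_{s-1-j}$. If $\varepsilon_j=-1$, then
$j\equiv s-1-k_0\equiv1-n\pmod m$, and by (\ref{m}) this class contains none of
$0,1,3$. Moreover, (\ref{approx}) gives
$$
uv^{r-1}\le5v^r\le n^{6pm}\le2^q.
$$
So (\ref{digits}) provides a polynomial $e(x)$, with $e_0=1$ and
$e_j\in\{0,\varepsilon_j\}$, such that
$$
f_{s-2r+1+k}=
\begin{cases}
0&\mbox{if }0\le k<r-2,\\
3&\mbox{if }k=r-2,\\
uv^{k-r+1}&\mbox{if }r-1\le k\le2r-2.
\end{cases}
$$
By the choice of the $\varepsilon_j$, every entry of the matrix $H$ in
(\ref{HK}) is $0$ or $1$.

It remains to invert $K$. For $0\le k\le2r-2$, the difference
$(2s-2r+k)-k_0=k-r+2$ has absolute value less than $m$. Writing
$\theta=\gamma+3$, we thus obtain from (\ref{betak}) that
$$
K_{ij}=
\begin{cases}
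0&\mbox{if }i+j<r-2,\\
\theta&\mbox{if }i+j=r-2,\\
uv^{i+j-r+1}&\mbox{if }i+j\ge r-1.
\end{cases}
$$
In the system $K\xi=\eta$, subtract from each equation but the first $v$ times
the preceding one. Since $u-v\theta=-v\delta$, we get the equivalent system
$$
\begin{aligned}
\theta\xi_{r-2}+u\,\xi_{r-1}&=\eta_0,\\
\theta\xi_{r-2-i}-v\delta\,\xi_{r-1-i}&=\eta_i-v\eta_{i-1}
\qquad(1\le i\le r-1),
\end{aligned}
$$
where $\xi_{-1}=0$. As $v\delta$ and $u$ are nonzero, these equations determine
$\xi_0,\xi_1,\ldots,\xi_{r-1}$ in turn, so $K$ is invertible. For
$\eta=(0,\ldots,0,1)$ they give
$$
\xi_j=-\frac{\theta^j}{(v\delta)^{j+1}}\qquad(0\le j\le r-2).
$$
Since $\theta\ge2$, it follows that $\chi(K)\ge|v\delta|^{-(m-2)}$. By
(\ref{approx}),
$$
\log\chi(K)\ge(m-2)\bigl(p\ell\log p-6p\log n-\log2\bigr).
$$
Our choice of the parameters gives
$$
(m-2)p\ell=\Bigl(1-\frac2m\Bigr)\frac N2=\frac n2+O\Bigl(\frac n{\log n}\Bigr),
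\qquad\log p=\log n-4\log\log n+O(1),
$$
and $mp\log n=O(n)$. Together with (\ref{glue}), this shows that $H$ is
invertible and
$$
\log\chi(H)\ge\frac n2\,(\log n-4\log\log n)-O(n).
$$
Reversing the columns of $H$, we obtain the first assertion of Theorem
\ref{tm1}. The second one then follows from (\ref{upper}).
\qed

\section{Entries $0$ and $\pm1$: Proof of Theorem \ref{tm2}}

With the entry $-1$ at our disposal, the parameter $\ell$ is no longer needed,
and the approximating rational number can be made equal to $0$. The sequence
$(t_k)$ has period $2p$, and
$$
Q(x):=\sum_{k=0}^{2p-1}t_kx^k
=\sum_{j=1}^{p-1}x^{2j}+x\sum_{j=1}^{p-1}\leg jp x^{2j}.
$$
We have $Q(1)=Q(-1)=p-1$. For any other $\zeta\in\Omega_{2p}$, the first sum on
the right equals $-1$, and the second is a Gauss sum whose square is $p$,
because $p\equiv1\pmod4$. For such $\zeta$ we therefore have
$$
Q(\zeta)+Q(-\zeta)=-2,\qquad Q(\zeta)Q(-\zeta)=1-p\zeta^2.
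$$
It follows that $Q(x)$ has no zero in $\Omega_{2p}$ and that
$$
\frac1{Q(\zeta)}+\frac1{Q(-\zeta)}=\frac2{p\zeta^2-1}
$$
for all $\zeta\in\Omega_{2p}$, including $\zeta=\pm1$. By (\ref{pf}), we get
\begin{equation}\label{gamma}
\gamma:=\frac1{2p}\sum_{\zeta\in\Omega_{2p}}\frac1{Q(\zeta)}=\frac1{p^p-1}.
\end{equation}

The circulant matrix $C=(t_{i-j})_{0\le i,j<2p}$ has the eigenvalues
$Q(\zeta)$, $\zeta\in\Omega_{2p}$. Hence the diagonal entries of $C^{-1}$ are
equal to $\gamma$, and
$$
\det C=(p-1)^2\prod_{\omega\in\Omega_p,\ \omega\ne1}(1-p\omega)
=(p-1)(p^p-1).
$$
We obtain $T_p$ from $C$ by deleting the first row and column, so Cramer's rule
gives $\det T_p=\gamma\det C=p-1$. Since $t_0=0$, the Schur complement of $T_p$
in $C$ is
$$
p^p-1=\frac{\det C}{\det T_p}
=-\sum_{i,j=1}^{2p-1}t_{-i}\,(T_p^{-1})_{ij}\,t_j.
$$
A period of $(t_k)$ contains $2p-2$ nonzero terms, and so
$$
\chi(T_p)\ge\frac{p^p-1}{(2p-2)^2}\ge\frac{p^{p-2}}4.
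$$

Now let $n$ be any large integer. The number of primes $p\le x$ with
$p\equiv1\pmod4$ is $\frac12{\rm li}(x)+O(x/(\log x)^4)$; see
\cite[Chapter 20]{Da}. Hence there is such a prime with
$$
\frac n2-\frac n{(\log n)^2}\le p<\frac n2.
$$
In (\ref{HK}) we take $N=2p$, $r=1$, $s=n-2p+1$ and $b_k=t_{k-2s+2}$. Note that
$2\le s\le N$. For $e(x)$ we take the constant $1$ or $-1$, with the sign
chosen so that $|b_{s-1}+e_0|\le1$. Then $H$ has entries $0$ and $\pm1$, and
the only entry of $K$ is $\beta_{2s-2}+f_{s-1}=\gamma$. From (\ref{glue}) and
(\ref{gamma}) we conclude that $H$ is invertible and
$$
\chi^*_\T(n)\ge\chi(H)\ge\frac{p^p-2}{n^2}=(n/2)^{n/2}\,e^{-O(n/\log n)},
$$
as required.
\qed

\section{Singular values and condition numbers}

Graham and Sloane \cite{GS} also measured the nearness of an invertible matrix
$A$ to singularity by its least singular value $\sigma(A)$, by the least
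modulus $\lambda(A)$ of its eigenvalues, and by the sum $\mu(A)$ of the squares
of the entries of $A^{-1}$. We add to these the condition number
$\kappa(A)=\|A\|\,\|A^{-1}\|$ for the spectral norm. Let $\sigma_\T(n)$ be the
minimum of $\sigma(A)$, and let $\mu_\T(n)$ and $\kappa_\T(n)$ be the maxima of
$\mu(A)$ and $\kappa(A)$, over the invertible Toeplitz matrices of order $n$
with entries $0$ and $1$. Let $\lambda_{\rm H}(n)$ be the minimum of
$\lambda(A)$ over the corresponding Hankel matrices.

\begin{theorem}\label{tm3}
For $n\ge3$, each of the four numbers
$$
-\log\sigma_\T(n),\qquad\tfrac12\log\mu_\T(n),\qquad
\log\kappa_\T(n),\qquad-\log\lambda_{\rm H}(n)
$$
is equal to $\frac12\,n\log n+O(n\log\log n)$.
\end{theorem}

\noindent{\it Proof. }
Every invertible matrix $A$ of order $n$ with entries $0$ and $1$ satisfies
$$
\chi(A)\le\|A^{-1}\|=\frac1{\sigma(A)}\le\mu(A)^{1/2}\le n\,\chi(A),
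\qquad1\le\|A\|\le n.
$$
So the first three estimates follow from Theorem \ref{tm1} and (\ref{upper}).
A Hankel matrix $A$ is symmetric, whence $\lambda(A)=\sigma(A)$, and reversing
its columns does not change its singular values. Thus
$\lambda_{\rm H}(n)=\sigma_\T(n)$.
\qed

\medskip

We do not know whether the factor $(\log n)^4$ in Theorem \ref{tm1} can be
removed. Our results do not cover the eigenvalues of the Toeplitz matrices
themselves, nor Toeplitz matrices with entries $\pm1$ only. They also leave
open the circulant case, where there is no corner to modify.

\end{document}
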